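\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\LDist}{\mathcal{L}_{\mathrm{Dist}}(\F_q^b)}

\begin{document}

\title{A Short Proof of the LCL Threshold Theorem for\\ Random One-Point AG Codes}
\author{Claude}
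\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yuan and Zhu recently showed that, for every local coordinate-wise linear (LCL) property, random one-point algebraic geometry (AG) codes and random linear codes share a threshold rate. We give a short, self-contained proof of their theorem, with better failure bounds on both sides of the threshold.

Both sides follow from one upper bound on the dimension of the space of codeword tuples that satisfy a $b$-local profile. For generic evaluation points, we prove the bound by deleting at most $b$ constraints and counting dimensions. We then pass to random places by keeping a few coordinates in reserve. The proof needs no recursion on subspaces, no quotient maps over the function field and no chain of subcodes.
\end{abstract}

\section{Introduction}

Many guarantees asked of an error-correcting code say that no small set of codewords is arranged in a forbidden way. For example, a code $\cC\subseteq\F_q^n$ is $(\rho,L)$-list-decodable when no $L+1$ of its codewords lie in one Hamming ball of radius $\rho n$. List recovery has a similar description. Random linear codes are the usual point of comparison for such guarantees, and one would like algebraic codes to do equally well.

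Yuan and Zhu~\cite{YZ26} proved that one-point algebraic geometry (AG) codes with random evaluation places do so for all local coordinate-wise linear (LCL) properties, provided that there are enough places to sample from. In this work, we prove their theorem by a different and much shorter argument.

\subsection{Background on Random Reed--Solomon and AG Codes}

Brakensiek, Gopi and Makam~\cite{BGM23} used the GM-MDS theorem~\cite{Lovett18,YH19} to show that Reed--Solomon codes with generic evaluation points achieve list-decoding capacity. Guo and Zhang~\cite{GZ23} passed from generic points to random points in a field of quadratic size. They reveal the points one at a time and bound the number of \emph{faulty} points, at which a chosen minor vanishes. Alrabiah, Guruswami and Li~\cite{AGL24} reached linear field size by holding some coordinates in reserve, and exchanging a faulty coordinate for a reserved one that imposes the same constraint. The two papers are combined in~\cite{AGGLZ25}. Brakensiek et al.~\cite{BDGZ23} extended the method to AG codes through a generalized GM-MDS theorem.

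This method is tied to list decoding in two places. The generic step rests on a GM-MDS theorem, and the exchange step uses the fact that only a few different constraints can occur.

\subsection{Local Coordinate-Wise Linear Properties}

Following the study of local properties in~\cite{MRRSW20}, Levi, Mosheiff and Shagrithaya~\cite{LMS25} introduced LCL properties. Here a forbidden configuration consists of $b$ distinct codewords whose $i$-th symbols form a vector in a prescribed subspace $V_i\subseteq\F_q^b$, for every $i$. They determined the threshold rate $R_\cP$ of such a property $\cP$ for random linear codes. For random Reed--Solomon codes they track a potential on subspaces of $\F_q(X)^b$ while the points are revealed. When the potential of a proper subspace becomes too large, they recurse into that subspace and into the quotient by it.

The two later proofs that we know follow this outline. Yuan and Zhu~\cite{YZ26} carry the recursion over to function fields, which requires quotient maps with controlled poles. Goyal, Guruswami, Sun and Wootters~\cite{GGSW26} refine the recursion for Reed--Solomon codes and obtain sharper probability bounds. Both papers point out a gap in the above-threshold argument of~\cite{LMS25}. Both repair it by applying the below-threshold result along a chain of quotient profiles and nested subcodes.

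\subsection{Our Contributions}

We return to the two-step plan of~\cite{GZ23,AGL24}, first generic points and then random ones, and show that each step has a short proof for arbitrary subspace constraints.

\paragraph{Informal theorem (Theorem~\ref{thm:main}).}
Let $\cP$ be a $b$-LCL property defined by $\exp(O(n))$ profiles, let $q>\binom b2$, and fix $\varepsilon>0$. Evaluate $\cL(mP_\infty)$, where $m<n$, at $n$ places drawn at random from $N$ available places, and let $R$ be the rate of the resulting code $\cC$. If $N-n+1$ exceeds $m$ by a large enough constant factor, then with probability $1-\exp(-\Omega(n))$,
\[
\cC\notin\cP\quad\text{when }R\le R_\cP-\varepsilon,
\qquad\qquad
\cC\in\cP\quad\text{when }R\ge R_\cP+\varepsilon .
\]

Theorem~\ref{thm:main} implies Theorem~5.1 of~\cite{YZ26} in its whole parameter range, as we check in Corollary~\ref{cor:YZ}. It also replaces the factor $(4b)^{4b}$ in that theorem by a polynomial in $b$. For Reed--Solomon codes, the exponents in~\cite{GGSW26} are larger than ours by a factor of order $b$, and we do not recover that refinement.

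\paragraph{Technical overview.}
The main step is Theorem~\ref{thm:dimension}. It says that the space of solutions of a profile is rarely much larger than a count of variables and equations predicts.

\emph{Generic points.}
Let $W$ be the span of the values that the solutions take at one further generic point. Deleting a constraint can enlarge $W$, but only $b$ times. So after at most $b$ deletions, no single deletion changes $W$. By symmetry among the generic points, the $j$-th constraint then removes as many dimensions from the solution space as $V_j$ removes from $W$. Adding up these losses gives the bound (Lemma~\ref{lem:generic}).

\emph{Random places.}
We set aside some blocks of $b$ coordinates, chosen so that the subspaces in a block intersect inside every earlier $V_i$. We then replace the generic points by random places, one at a time. A replacement rarely enlarges the solution space. When it does, one reserved block repairs the damage (Lemma~\ref{lem:step}). The bound can therefore fail only after many rare events.

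\emph{Below and above the threshold.}
Below the threshold we apply Theorem~\ref{thm:dimension} to one quotient of $\F_q^b$, as in~\cite{LMS25}. Above it we apply the theorem to the subspaces on which two coordinates agree, as in~\cite{YZ26}.

\paragraph{Sources of the ideas.}
The two final reductions are due to the authors just named. A bound of the same shape as Theorem~\ref{thm:dimension} appears in~\cite[Lemma~5.10]{YZ26}, where it is deduced from the below-threshold result. Faulty indices come from~\cite{GZ23}, and reserved coordinates from~\cite{AGL24}. Counting the zeros of a minor is common to all these works, and the projection onto $\dim W$ coordinates in Lemma~\ref{lem:generic} is also used in~\cite{YZ26}. Lemma~\ref{lem:descent} is the uniqueness argument familiar from Harder--Narasimhan filtrations~\cite{HN75}. To our knowledge, the new ingredients are the deletion argument, which takes the place of a GM-MDS theorem, and the use of a block of coordinates to imitate an arbitrary constraint. No result of these papers is used without proof.

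\section{Preliminaries}

\subsection{General notation}

We write $[n]=\{1,\dots,n\}$. All subspaces are linear. The \emph{nullity} of a homogeneous linear system is the dimension of its solution space. Rank and nullity do not change when the field is extended.

\subsection{Function fields and random one-point AG codes}

Fix a function field $F/\F_q$ of any genus, and a rational place $P_\infty$. Let $\Omega$ be the set of the other rational places, and let $N=|\Omega|$. Let $\cO$ be the ring of functions with no pole outside $P_\infty$. For $t\ge0$, the space $\cL(tP_\infty)\subseteq\cO$ consists of those whose pole order at $P_\infty$ is at most $t$. We need two standard facts~\cite[Chapters~1 and~4]{Sti09}.
\begin{itemize}
\item A nonzero function in $\cL(tP_\infty)$ vanishes at no more than $t$ places of $\Omega$.
\item Expansion in a local parameter at $P_\infty$ embeds $F$ in the Laurent series field $\F_q((z))$.
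\end{itemize}

\begin{defn}\label{def:code}
Let $0\le m<n\le N$, and draw $P_1,\dots,P_n$ from $\Omega$ uniformly without replacement. The \emph{random one-point AG code} is
\[
\cC=\{(g(P_1),\dots,g(P_n)):g\in\cL(mP_\infty)\}\subseteq\F_q^n .
\]
\end{defn}

Evaluation is injective because $m<n$. Hence $\cC$ has dimension $k=\dim\cL(mP_\infty)$ and rate $R=k/n\in(0,1]$.

\subsection{Local Coordinate-Wise Linear Properties}

A \emph{profile} in a finite-dimensional $\F_q$-space $E$ is a sequence $\V=(V_1,\dots,V_n)$ of subspaces of $E$. Its \emph{solution space} $\Sol(\V)$ consists of all $(v_1,\dots,v_n)\in V_1\times\dots\times V_n$ such that $(\lambda(v_1),\dots,\lambda(v_n))\in\cC$ for every linear form $\lambda$ on $E$. Once a basis of $E$ is chosen, this is the space of matrices whose $i$-th row lies in $V_i$ for each $i$ and whose columns lie in $\cC$.

For a subspace $W\subseteq E$, define the profile $\V|_W=(V_i\cap W)_i$ in $W$, and the profile $\V/W=((V_i+W)/W)_i$ in $E/W$. Then $\Sol(\V|_W)$ is the set of solutions of $\V$ with all rows in $W$. Reducing the rows modulo $W$ maps $\Sol(\V)$ into $\Sol(\V/W)$.

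Fix $b\ge2$. The code $\cC$ \emph{contains} a profile $\V$ in $\F_q^b$ if some matrix in $\Sol(\V)$ has pairwise distinct columns. A nonempty family $\cF$ of profiles in $\F_q^b$ defines a \emph{$b$-LCL property} $\cP$, namely the set of linear codes that contain some member of $\cF$.

\section{The Threshold Rate of Random Linear Codes}

We recall the definitions of~\cite{LMS25}. For a profile $\V$ in $E$, a subspace $U\subseteq E$ and a real number $\rho$, the \emph{potential} is
\[
\Phi(\V,U,\rho)=\sum_{i=1}^n\dim(V_i\cap U)-(1-\rho)\,n\dim U .
\]
For subspaces $T\subsetneq U$, put
\[
R_\V(U,T)=1-\frac{\sum_{i=1}^n\bigl(\dim(V_i\cap U)-\dim(V_i\cap T)\bigr)}{n(\dim U-\dim T)}\in[0,1],
\]
so that
\begin{equation}\label{eq:difference}
\Phi(\V,U,\rho)-\Phi(\V,T,\rho)=n(\dim U-\dim T)\bigl(\rho-R_\V(U,T)\bigr).
\end{equation}
Let $\LDist$ be the set of subspaces of $\F_q^b$ that lie in no hyperplane $\{x:x_v=x_w\}$ with $v\ne w$. The \emph{threshold rate} of $\cP$ is
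\begin{equation}\label{eq:threshold}
R_\cP=\min_{\V\in\cF}\ \min_{U\in\LDist}\ \max_{T\subsetneq U}R_\V(U,T)\in[0,1].
\end{equation}
It is shown in~\cite{LMS25} that this is the threshold for random linear codes. We use only the formula.

\section{Solution Spaces of Random AG Codes}

This section proves the dimension bound behind both directions of the threshold theorem. Fix a profile $\V$ in $\F_q^a$, where $a\le b$, and abbreviate $\Phi(\V,U,\rho)$ to $\Phi(U,\rho)$. Choose $a\times a$ matrices $\varphi_j$ over $\F_q$ with $\ker\varphi_j=V_j$. Then
\begin{equation}\label{eq:potential}
\Phi(U,\rho)=\rho n\dim U-\sum_{j=1}^n\dim\varphi_j(U).
\end{equation}
For a field $\K\supseteq\F_q$, the same formula defines the potential of a $\K$-subspace of $\K^a$. These additional subspaces do not raise the maximum.

\begin{lemma}\label{lem:descent}
For every field $\K\supseteq\F_q$ and every real $\rho$,
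\[
\max_{W\subseteq\K^a}\Phi(W,\rho)=\max_{U\subseteq\F_q^a}\Phi(U,\rho).
\]
\end{lemma}

\begin{proof}
Extending scalars preserves the potential, so it suffices to find a maximizer $W\subseteq\K^a$ with a basis in $\F_q^a$. Since $\varphi_j(W+W')=\varphi_j(W)+\varphi_j(W')$ and $\varphi_j(W\cap W')\subseteq\varphi_j(W)\cap\varphi_j(W')$, we have
\[
\Phi(W+W',\rho)+\Phi(W\cap W',\rho)\ge\Phi(W,\rho)+\Phi(W',\rho).
\]
Thus a sum of two maximizers is a maximizer, and there is exactly one maximizer $W$ of largest dimension. Take its basis in reduced echelon form, and raise every entry to the $q$-th power. The map $x\mapsto x^q$ preserves ranks and fixes the entries of each $\varphi_j$. So the new vectors span a maximizer of the same dimension, which must be $W$. They are again in reduced echelon form, so they equal the old vectors. Every entry therefore satisfies $x^q=x$ and lies in $\F_q$.
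\end{proof}

We next introduce generic evaluation points $X_0,\dots,X_n$. For Reed--Solomon codes these are just independent variables, and the ring $\cA$ below is $\F_q[X_0,\dots,X_n]$.

\begin{defn}
Let $\cA=\cO\otimes_{\F_q}\dots\otimes_{\F_q}\cO$, with factors numbered $0,\dots,n$. For $g\in\cO$, write $g(X_j)\in\cA$ for the copy of $g$ in the $j$-th factor. Let $\K$ be the fraction field of $\cA$, and let $\K'\subseteq\K$ be the subfield generated by the factors $1,\dots,n$.
\end{defn}

The fraction field exists because $\cA$ is a domain. Indeed, if an $\F_q$-algebra $B$ is a domain, then Laurent expansion embeds $\cO\otimes B$ in the domain $B((z))$, and we can add one factor at a time. Three properties follow directly from the definition of the tensor product.
\begin{itemize}
\item[(G1)] Exchanging two of the points $X_j$ is an automorphism of $\K$, so it preserves ranks.
\item[(G2)] Substituting a place of $\Omega$, or another point $X_i$, for $X_j$ is a ring endomorphism of $\cA$. It sends zero minors to zero, so it cannot lower the nullity of a system with entries in $\cA$.
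\item[(G3)] If $g_1,\dots,g_k$ is a basis of $\cL(mP_\infty)$, then $g_1(X_0),\dots,g_k(X_0)$ are linearly independent over $\K'$.
\end{itemize}

Let $\Lambda=\K'\otimes_{\F_q}\cL(mP_\infty)$. Its elements are the sums $\sum_s y_sg_s$ with coefficients $y_s\in\K'$. The value of such a sum at $x\in\Omega\cup\{X_0,\dots,X_n\}$ is $\sum_s y_sg_s(x)\in\K$. For $f\in\Lambda^a$ and $x\ne X_0$, the constraint $\varphi_j(f(x))=0$ consists of $a$ linear equations in the coefficients of $f$. Each entry of these equations has the form $g(x)$ with $g\in\cL(mP_\infty)$.

\begin{defn}
For $0\le i\le u\le n$, let $\Sigma(i,u)$ be the following system in the unknown $f\in\Lambda^a$:
\[
\varphi_j(f(P_j))=0\quad(1\le j\le i),
\qquad\qquad
\varphi_j(f(X_j))=0\quad(i<j\le u).
\]
Let $\nu(i,u)$ be its nullity over $\K'$.
\end{defn}

Thus only the first $u$ constraints are imposed, and the first $i$ of them use the actual places. The system $\Sigma(n,n)$ has entries in $\F_q$, and evaluation identifies its solutions over $\F_q$ with $\Sol(\V)$. Hence
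\begin{equation}\label{eq:end}
\dim\Sol(\V)=\nu(n,n)\le\nu(u,u)\qquad\text{for every }u .
\end{equation}
We first treat the opposite case, in which all the points are generic.

\begin{lemma}\label{lem:generic}
For $0\le u\le n$, we have $\displaystyle \nu(0,u)\le\max_{U\subseteq\F_q^a}\Phi\Bigl(U,\,R+\frac{n-u+b}{n}\Bigr)$.
\end{lemma}

\begin{proof}
For $J\subseteq[u]$, let
\[
S_J=\{f\in\Lambda^a:\varphi_j(f(X_j))=0\text{ for all }j\in J\},
\qquad
W_J=\operatorname{span}_\K\{f(X_0):f\in S_J\}\subseteq\K^a .
\]
Choose $J$ to maximize $|J|+\dim W_J$, and to be minimal under inclusion among the maximizers. Write $W=W_J$ and $d=\dim W$. Comparison with $[u]$ gives $|J|\ge u-b$. For $j\in J$, minimality gives $\dim W_{J\setminus\{j\}}\le d$, and so
\[
W_{J\setminus\{j\}}=W .
\]

Fix $j\in J$. The equations defining $S_{J\setminus\{j\}}$ involve neither $X_0$ nor $X_j$. So this space has a basis $f^{(1)},f^{(2)},\dots$ whose coefficients involve neither point. Exchanging $X_j$ and $X_0$ turns the vectors $\varphi_j(f^{(\alpha)}(X_j))$ into the vectors $\varphi_j(f^{(\alpha)}(X_0))$, which span $\varphi_j(W)$. By (G1),
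\begin{equation}\label{eq:rank}
\text{the map }f\mapsto\varphi_j(f(X_j))\text{ has rank }\dim\varphi_j(W)\text{ on }S_{J\setminus\{j\}}.
\end{equation}

Let $Q=\{f\in\Lambda^a:f(X_0)\in W\}$. This $\K'$-space contains $S_J$ and all the spaces $S_{J\setminus\{j\}}$. Choose $d$ of the $a$ coordinates such that projection onto them is injective on $W$. If these $d$ components of some $f\in Q$ are zero, then $f(X_0)=0$, and so $f=0$ by (G3). Thus $Q$ embeds in $\Lambda^d$, and $\dim Q\le kd$.

Now consider the map $f\mapsto\bigl(\varphi_j(f(X_j))\bigr)_{j\in J}$ on $Q$. Its kernel is $S_J$. It sends $S_{J\setminus\{j\}}$ into the $j$-th summand of the target, so by~\eqref{eq:rank} its rank is at least $\sum_{j\in J}\dim\varphi_j(W)$. Therefore
\[
\nu(0,u)\le\dim S_J\le kd-\sum_{j\in J}\dim\varphi_j(W)
\le(k+n-u+b)\,d-\sum_{j=1}^n\dim\varphi_j(W).
\]
The last step holds because at most $n-u+b$ indices of $[n]$ lie outside $J$, and each has $\dim\varphi_j(W)\le d$. By~\eqref{eq:potential}, the right side is $\Phi(W,R+(n-u+b)/n)$, and Lemma~\ref{lem:descent} completes the proof.
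\end{proof}

The next lemma describes what happens when one generic point is replaced by a place.

\begin{lemma}\label{lem:step}
Let $1\le i\le u\le n$, and fix $P_1,\dots,P_{i-1}$.
\begin{enumerate}
\item For all but at most $bm$ choices of $P_i\in\Omega$, we have $\nu(i,u)\le\nu(i-1,u)$.
\item If $u+b\le n$ and $V_{u+1}\cap\dots\cap V_{u+b}\subseteq V_i$, then $\nu(i,u+b)\le\nu(i-1,u)$ for every choice of $P_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, let $\Delta\in\cA$ be a nonzero minor of largest size in the matrix of $\Sigma(i-1,u)$, with $\Delta=1$ if the matrix is zero. At most $b$ rows involve $X_i$, and their entries have the form $g(X_i)$ with $g\in\cL(mP_\infty)$. Expanding the determinant gives
\[
\Delta=\sum_\alpha h_\alpha(X_i)\,\Delta_\alpha,
\qquad h_\alpha\in\cL(bmP_\infty),
\]
where the $\Delta_\alpha\in\cA$ do not involve $X_i$. We may take the $\Delta_\alpha$ to be linearly independent over $\F_q$. Some $h_\alpha$ is nonzero, and it vanishes at no more than $bm$ places. At every other place $P_i$, the corresponding minor $\sum_\alpha h_\alpha(P_i)\Delta_\alpha$ of $\Sigma(i,u)$ is nonzero, so the rank does not drop.

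For the second part, substitute $X_i$ for each of $X_{u+1},\dots,X_{u+b}$ in $\Sigma(i,u+b)$. By (G2), the new system has nullity at least $\nu(i,u+b)$. Its last $b$ constraints say that $\varphi_j(f(X_i))=0$ for $u<j\le u+b$. By hypothesis, every row of $\varphi_i$ is a linear combination of rows of these $\varphi_j$, so they imply $\varphi_i(f(X_i))=0$. All the other constraints of $\Sigma(i-1,u)$ are already present. Hence the new system has nullity at most $\nu(i-1,u)$.
\end{proof}

\begin{thm}\label{thm:dimension}
Let $\V$ be a profile in a space $E$ of dimension at most $b$, and let $r$ be an integer with $1\le r\le n/b$. Then
\[
\Pr\Bigl[\dim\Sol(\V)>\max_{U\subseteq E}\Phi\Bigl(\V,U,R+\frac{rb}{n}\Bigr)\Bigr]
\le\binom nr\Bigl(\frac{bm}{N-n+1}\Bigr)^{r}.
\]
\end{thm}

\begin{proof}
Identify $E$ with $\F_q^a$. Write $t$ for the maximum in the statement, and put $\delta=bm/(N-n+1)$.

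Every family of subspaces of $E$ has a subfamily of at most $b$ members with the same intersection. So we can choose $b$ indices whose subspaces have the same intersection as all $n$, and move them to the end. Repeat this among the remaining indices until $r-1$ blocks have been formed. This relabelling changes neither $t$ nor the distribution of $\dim\Sol(\V)$. Afterwards, the hypothesis of Lemma~\ref{lem:step}(2) holds for every $u\in\{n-b,\dots,n-(r-1)b\}$ and every $i\le u$.

Start with $i=0$ and $u=n-(r-1)b$. By Lemma~\ref{lem:generic}, we have $\nu(i,u)\le t$. While $i<u$, increase $i$ by one, reveal $P_i$, and call $i$ \emph{faulty} if $\nu(i,u)>\nu(i-1,u)$.
\begin{itemize}
\item If $i$ is not faulty, then $\nu(i,u)\le t$ still holds.
\item If $i$ is one of the first $r-1$ faulty indices, increase $u$ by $b$. By Lemma~\ref{lem:step}(2), this restores $\nu(i,u)\le t$.
\item If $i$ is the $r$-th faulty index, abort.
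\end{itemize}
Unless the process aborts, it ends with $i=u$, and then $\dim\Sol(\V)\le\nu(u,u)\le t$ by~\eqref{eq:end}.

The places $P_1,\dots,P_{i-1}$ determine whether step $i$ is reached, and the value of $u$ at that step. Given these places, $P_i$ is uniform on a set of at least $N-n+1$ places. By Lemma~\ref{lem:step}(1), the index $i$ is therefore faulty with conditional probability at most $\delta$. So any $r$ fixed indices are all faulty with probability at most $\delta^r$, and the process aborts with probability at most $\binom nr\delta^r$.
\end{proof}

\section{Rate thresholds for random one-point AG codes}

We now deduce the threshold theorem from Theorem~\ref{thm:dimension}.

\begin{thm}\label{thm:main}
Let $b\ge2$, and let $\cP$ be the $b$-LCL property defined by a nonempty family $\cF$, with threshold rate $R_\cP$ as in~\eqref{eq:threshold}. Let $\cC$ be the random one-point AG code of Definition~\ref{def:code}, of rate $R$, and let $\varepsilon>0$.
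\begin{enumerate}
\item \textbf{Below the threshold.} If $R\le R_\cP-\varepsilon$ and $\varepsilon n\ge b$, then
\[
\Pr[\cC\in\cP]\le|\cF|\left(\frac{2eb^2m}{\varepsilon(N-n+1)}\right)^{\lfloor\varepsilon n/b\rfloor}.
\]
\item \textbf{Above the threshold.} If $R\ge R_\cP+\varepsilon$, $\varepsilon n\ge b^2$ and $q>\binom b2$, then
\[
\Pr[\cC\notin\cP]\le\binom b2\left(\frac{2eb^3m}{\varepsilon(N-n+1)}\right)^{\lfloor\varepsilon n/b^2\rfloor}.
\]
\end{enumerate}
\end{thm}

We will apply Theorem~\ref{thm:dimension} with $r=\lfloor\varepsilon n/c\rfloor\ge1$, taking $c=b$ in part~1 and $c=b^2$ in part~2. In both parts $\varepsilon\le1$, because $R$ and $R_\cP$ lie in $[0,1]$, and so $r\le n/b$. Since $r\ge\varepsilon n/(2c)$ and $\binom nr\le(en/r)^r$, each application fails with probability at most
\begin{equation}\label{eq:failure}
\left(\frac{2e\,c\,b\,m}{\varepsilon(N-n+1)}\right)^{r}.
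\end{equation}

\subsection{Below the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part~1]
Put $r=\lfloor\varepsilon n/b\rfloor$ and $\rho=R+rb/n$, so that $\rho\le R_\cP$. Fix $\V\in\cF$, and let $W\subseteq\F_q^b$ be a maximizer of $\Phi(\V,\cdot,\rho)$ of least dimension. By~\eqref{eq:difference}, every $T\subsetneq W$ satisfies $R_\V(W,T)<\rho\le R_\cP$. In view of~\eqref{eq:threshold}, this forces $W\notin\LDist$. So every matrix with all rows in $W$ has two equal columns.

For $U\supseteq W$ we have $(V_i+W)\cap U=(V_i\cap U)+W$, and the image of this space in $\F_q^b/W$ has dimension $\dim(V_i\cap U)-\dim(V_i\cap W)$. Hence
\[
\Phi(\V/W,\,U/W,\,\rho)=\Phi(\V,U,\rho)-\Phi(\V,W,\rho)\le0 .
\]
By Theorem~\ref{thm:dimension}, we have $\Sol(\V/W)=\{0\}$ except with probability at most~\eqref{eq:failure}. In that case every matrix in $\Sol(\V)$ has all its rows in $W$, so $\cC$ does not contain $\V$. A union bound over $\cF$ finishes the proof.
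\end{proof}

\subsection{Above the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part~2]
Put $r=\lfloor\varepsilon n/b^2\rfloor$, and let $\V$ and $U$ attain the minima in~\eqref{eq:threshold}. Every $T\subsetneq U$ satisfies $R_\V(U,T)\le R-\varepsilon$ and $\dim T<b$. So~\eqref{eq:difference} gives
\begin{equation}\label{eq:gap}
\Phi\Bigl(\V,T,R+\frac{rb}{n}\Bigr)
=\Phi(\V,T,R)+rb\dim T
<\Phi(\V,T,R)+\varepsilon n
\le\Phi(\V,U,R).
\end{equation}
The matrices with columns in $\cC$ and rows in $U$ form a space of dimension $k\dim U$. Asking that the $i$-th row lie in $V_i$ adds at most $\dim U-\dim(V_i\cap U)$ equations. Hence, for every choice of places,
\[
\dim\Sol(\V|_U)\ge\Phi(\V,U,R).
\]

For $1\le v<w\le b$, let $H_{vw}=\{x\in U:x_v=x_w\}$. This is a proper subspace of $U$, since $U\in\LDist$. On its subspaces, the profiles $\V|_{H_{vw}}$ and $\V$ have the same potential. Apply Theorem~\ref{thm:dimension} to each $\V|_{H_{vw}}$ and use~\eqref{eq:gap}. Except with probability at most $\binom b2$ times~\eqref{eq:failure}, all pairs $v<w$ satisfy
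\[
\dim\Sol(\V|_{H_{vw}})<\Phi(\V,U,R)\le\dim\Sol(\V|_U).
\]
Each $\Sol(\V|_{H_{vw}})$ then contains at most a $1/q$ fraction of $\Sol(\V|_U)$. Since $\binom b2<q$, some matrix of $\Sol(\V|_U)$ lies in none of them. Its columns are pairwise distinct, so $\cC\in\cP$.
\end{proof}

\subsection{Consequences}

We finish by recovering the theorem of Yuan and Zhu with its original constants.

\begin{cor}[{\cite[Theorem~5.1]{YZ26}}]\label{cor:YZ}
In the setting of Theorem~\ref{thm:main}, let $q>\binom b2$ and put $\theta=\dfrac{(4b)^{4b}m}{\varepsilon(N-n+1)}$.
\begin{enumerate}
\item If $R\le R_\cP-\varepsilon$ and $\varepsilon n\ge2b(b+1)$, then
$\Pr[\cC\in\cP]\le|\cF|\,(2^b-1)\,\theta^{\varepsilon n/(2b)}$.
\item If $R\ge R_\cP+\varepsilon$ and $\varepsilon n\ge4b^2(b+1)$, then
$\Pr[\cC\notin\cP]\le\binom b2\,b\,(2^b-1)\,(2b\theta)^{\varepsilon n/(4b^2)}$.
\end{enumerate}
\end{cor}

\begin{proof}
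Each bound is trivial unless its base, $\theta$ or $2b\theta$, is less than $1$. Since $2eb^3\le(4b)^{4b}$, both bases in Theorem~\ref{thm:main} are at most $\theta$. Since $\lfloor x\rfloor\ge x/2$ for $x\ge1$, the exponents in Theorem~\ref{thm:main} are at least those stated here. The leading factors there are also smaller.
\end{proof}

The list decoding and list recovery results in~\cite[Section~5.3]{YZ26} are deduced from this statement, so they follow as before.

\begin{rmk}
The proof uses neither the Riemann--Roch theorem nor any subcode of $\cC$. It applies without change when $\cL(mP_\infty)$ is replaced by any nonzero subspace of it, with $k$ the dimension of that subspace.
\end{rmk}

\end{document}
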